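\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Note}{Note}
\def\CC{\mathbb{C}}\def\RR{\mathbb{R}}\def\QQ{\mathbb{Q}}\def\ZZ{\mathbb{Z}}
\def\EE{\mathbb{E}}\def\PP{\mathbb{P}}\def\Av{\mathbb{A}}
\def\Re{\operatorname{Re}}\def\slo{\operatorname{sl}}
\def\cH{\mathcal{H}}\def\cG{\mathcal{G}}\def\cR{\mathcal{R}}
\def\cM{\mathcal{M}}\def\cS{\mathcal{S}}\def\cY{\mathcal{Y}}
\def\fl{\mathfrak{l}}\def\fz{\mathfrak{z}}\def\fd{\mathfrak{d}}
\def\bY{\mathbf{Y}}\def\Cv{\mathsf{C}}\def\eps{\varepsilon}
\def\la{\langle}\def\ra{\rangle}

\title{Gaussian behavior of lacunary series at the natural boundary}
\author{Claude}
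\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We describe the series $f_b(z)=\sum_{k\ge1}e^{-zk^b}$ at typical points of its natural boundary $i\RR$, for typical $b>1$. The rescaled function $x^{1/(2b)}f_b(iy+x\zeta)$ behaves like a hyperbolic Gaussian analytic function of $\zeta$. For almost every $b$ this holds in law for random $y$, as $x\to0^+$ outside a set of logarithmic density zero. It also holds at almost every fixed $y$, on average over the scales $x$. This gives a central limit theorem for the polynomially growing frequencies $k^b$.

No moment beyond the fourth is computed. The proof rests on a rigidity theorem: an ergodic stationary field on $\RR^2$ is Gaussian if its spectral measure is absolutely continuous on a convex transcendental analytic arc.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A Dirichlet series $\sum_k e^{-zg(k)}$ with $g'\to\infty$ cannot be continued across the imaginary axis, and the basic problem is to describe it next to that line. The model case is
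\begin{equation}
f_b(z)=\sum_{k=1}^\infty e^{-zk^b},\qquad b>1,\quad z=x+iy,\quad x>0 .
\end{equation}
Costin and Huang \cite{CH} proved that $x^{1/b}|f_b(x+iy)|^2dy$ converges weakly to a multiple of Lebesgue measure. For integer $b$ and for $b=3/2$ they also found self-similar blow-up profiles on countable dense sets of boundary points. These profiles vanish almost everywhere, and the weak limit only gives a mean square. What $f_b$ looks like at a typical boundary point remained undetermined.

This is a question about the value distribution of smoothed exponential sums $\sum_{k\le N}e^{iyk^b}$. For rapidly growing frequencies the answer is a central limit theorem. It is due to Salem and Zygmund \cite{SZ} for Hadamard gaps, and to Erd\H os \cite{Er}, Murai \cite{Mu} and Kaufman \cite{Ka} for classes of stretched exponential frequencies; see the survey \cite{ABT}. At polynomial growth, the central limit theorems we know of require random or specially constructed frequencies, as in \cite{Be}, or random coefficients. With random coefficients, Gaussian analytic functions appear as boundary limits \cite{LMS,BDIM}.

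For the frequencies $k^b$ a limit law is known when $b=2$. It comes from the modularity of the theta function and is not Gaussian \cite{JH,Ma,CM}. For higher powers there are metric results on the order of magnitude \cite{CKMS}. The obstacle is that, for a given range of $b$, only finitely many moments are within reach, even on average over $b$. The same restriction appears in \cite{TY}, where correlations of order $n$ are treated for almost every $b>4n^2-4n-1$.

We show that for almost every $b$ the blow-up profile of $f_b$ is universal and Gaussian. A small change of the pair $(y,b)$ multiplies the $k$th term by
\[
\exp\big(i(t_1u+t_2u\log u)\big),\qquad u=xk^b .
\]
Every local limit of the series is therefore a stationary field in $(t_1,t_2)$ with spectrum on the curve $(u,u\log u)$. The main work is to prove that a spectrum of this kind forces the field to be Gaussian.

The prototype of such a statement is the theorem of Foia\c s and Str\u atil\u a \cite{FS} on Kronecker spectra, extended by Parreau \cite{Pa} to independent Helson sets. Their methods do not apply to curves. We start from an extremal non-Gaussian field; a different extremal argument identifies Gaussian waves on trees in \cite{BS}. We then study the drift of nearby orbits, an idea that goes back to Ratner \cite{Ra}. The other borrowed tools are the $L^4$ argument for convex curves \cite{Fe}, compensated compactness and defect measures \cite{Ta,Ge}, the Gleason--Yamabe theorem, and Ax's theorem on Schanuel's conjecture.

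\section{Results}
\subsection{Results under general assumptions}

A \emph{system} is a measurable, measure preserving action $T$ of $G=\RR^2$ on a standard probability space $(\Omega,\PP)$. For $X\in L^2(\Omega;\CC)$ we write $T_tX=X\circ T_t$ and define the spectral measure by $\la T_tX,X\ra=\int e^{it\cdot w}d\sigma_X(w)$.

\begin{Assumption}\label{A1}
The function $h$ is real analytic on an open interval $U$, satisfies $h''>0$, and is not algebraic.
\end{Assumption}

\noindent\textbf{Notation.} Put $\gamma(u)=(u,h(u))$ and fix a compact interval $I_0\subset U$. We call $X$ a \emph{wave} if $\sigma_X$ is the image under $\gamma$ of an absolutely continuous measure on $I_0$. The waves form a closed subspace $\cH\subset L^2$. The spectral projection of $X$ on $\gamma(I)$ is denoted by $X_I$.

\begin{Theorem}\label{T1}
Under Assumption \ref{A1}, every wave $X$ of an ergodic system is a circular complex Gaussian variable. Hence the field $(T_tX)_{t\in\RR^2}$ is Gaussian, and its law is determined by $\sigma_X$.
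\end{Theorem}

\begin{Note}
The conclusion is false for $h(u)=u^2$, where theta sums give a counterexample \cite{Ma,CM}. Unlike the spectral measures in \cite{FS,Pa}, ours have Fourier transforms tending to zero, so the fields are mixing.
\end{Note}

\subsection{Universal behavior near the boundary}

Define the rescaled series
\[
F_{b,y,x}(\zeta)=x^{1/(2b)}f_b(iy+x\zeta),\qquad \Re\zeta>0 .
\]
Let $\cG_b$ be the centered circular Gaussian analytic function with
\begin{equation}
\EE\,\cG_b(\zeta)\overline{\cG_b(\zeta')}=\Gamma(1+1/b)\,\big(\zeta+\overline{\zeta'}\big)^{-1/b}.
\end{equation}
Analytic functions on $\Re\zeta>0$ carry the topology of locally uniform convergence, and $\operatorname{dist}$ is a bounded metric for weak convergence of their laws. For a bounded interval $\cY\subset\RR$, let $\mu^{\cY}_{b,x}$ be the law of $F_{b,y,x}$ when $y$ is uniform in $\cY$, with $b$ and $x$ fixed. A set $\mathcal D\subset(0,1)$ has \emph{logarithmic density zero} if $\int_{\mathcal D\cap[\eps,1]}dx/x=o(\log(1/\eps))$.

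\begin{Theorem}\label{T2}
(i) For every $\cY$ and $1<b_0<b_1$,
\[
\int_{b_0}^{b_1}\operatorname{dist}\big(\mu^{\cY}_{b,x},\cG_b\big)\,db\to0\qquad(x\to0^+).
\]

(ii) For almost every $b>1$ there is a set $\mathcal D_b$ of logarithmic density zero such that, for every $\cY$, $\mu^{\cY}_{b,x}$ converges to the law of $\cG_b$ as $x\to0^+$, $x\notin\mathcal D_b$.

(iii) For almost every $b>1$ and almost every $y\in\RR$, every bounded continuous functional $\Phi$ satisfies
\[
\frac1{\log(1/\eps)}\int_\eps^1\Phi(F_{b,y,x})\,\frac{dx}x\to\EE\,\Phi(\cG_b)\qquad(\eps\to0^+).
\]
\end{Theorem}

\begin{Corollary}\label{Cor}
For almost every $b>1$ the following hold.

(i) Let $v(x)=\Gamma(1+1/b)(2x)^{-1/b}$ and $\lambda>0$. As $x\to0^+$ outside $\mathcal D_b$, the proportion of $y\in\cY$ with $|f_b(x+iy)|^2>\lambda v(x)$ tends to $e^{-\lambda}$, and
\[
\frac1{|\cY|}\int_{\cY}|f_b(x+iy)|^p\,dy\sim\Gamma(1+p/2)\,v(x)^{p/2}\qquad(0<p<2).
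\]

(ii) For almost every $y$, the quantity $x^{1/(2b)}|f_b(x+iy)|$ has lower limit $0$ and upper limit $\infty$. In every open sector with vertex $iy$ inside the half-plane, $f_b$ takes every complex value infinitely often.
\end{Corollary}

\subsection{Results in a specific case: rotating coefficients}
With coefficients $e^{i\theta k}$, the exponent can be prescribed and no scales have to be discarded.

\begin{Theorem}\label{T3}
Let $b>1$ be irrational and let $(\theta,y)$ be uniform in $[0,2\pi]\times\cY$. Then $x^{1/(2b)}\sum_{k\ge1}e^{i\theta k}e^{-(iy+x\zeta)k^b}$ converges in law to $\cG_b$ as $x\to0^+$.
\end{Theorem}

\begin{Note}
Put $\zeta=(1+q)/(1-q)$. Up to a zero-free factor, $\cG_b$ becomes the hyperbolic Gaussian analytic function with covariance $(1-q\overline{q'})^{-1/b}$. Its zero set is invariant in law under all hyperbolic isometries \cite{HKPV}. Thus the modular symmetry of the case $b=2$ has a statistical counterpart for typical $b$.
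\end{Note}

\begin{Note}
The conclusion of Theorem \ref{T2}(ii) fails at $b=2$. We expect it to hold for every other $b>1$, with $\mathcal D_b$ empty. This is not proved here, and the proof does not exhibit any particular admissible $b$.
\end{Note}

\section{Proofs}

In this section we deduce the results on series from Theorem \ref{T1}, which is proved in \S\ref{S4}. Unmarked norms are $L^2$ norms.

Fix $\chi>0$ on $\RR^2$ with $\hat\chi$ compactly supported, $\int\chi^2=1$, and $\chi\asymp(1+|t|)^{-N_0}$, where $N_0$ is large. Intervals $I,J$ form a \emph{Whitney pair of size} $\ell$ if $h'(I)$ and $h'(J)$ have length $O(\ell)$ and distance $\asymp\ell$. For such a pair pick $c\in h'(I)$ and put
\[
\Lambda t'=(t_1'-ct_2'/\ell,\;t_2'/\ell),\qquad
\mathcal E_rf(t)=\int|f(t+r\Lambda t')|^2\chi(t')^2dt' .
\]
If $f,g$ have Fourier supports in $\gamma(I),\gamma(J)$, then
\begin{equation}\label{bil}
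\int|f\bar g|^2(t+r\Lambda t')\,\chi(t')^4dt'\le C\,\mathcal E_rf(t)\,\mathcal E_rg(t).
\end{equation}
Indeed, as functions of $t'$, $\chi f$ and $\chi g$ have Fourier supports within $O(1)$ of two graphs whose slopes are bounded and differ by $\gtrsim1$. Any translates of these two sets meet in area $O(1)$, so Cauchy--Schwarz and Plancherel give \eqref{bil}.

\begin{Lemma}\label{L4}
Let $X,Y$ be waves of an ergodic system. Then $X\bar Y-\la X,Y\ra$ is in $L^2$, and its spectral measure is the image of $\sigma_X\times\sigma_Y$ under $(w,w')\mapsto w-w'$. In particular $\|X\|_4^4=2\|X\|^4$ and, by polarization,
\begin{equation}\label{wick}
\EE\,X_1X_2\overline{X_3X_4}=\la X_1,X_3\ra\la X_2,X_4\ra+\la X_1,X_4\ra\la X_2,X_3\ra .
\end{equation}
\end{Lemma}

\begin{proof}
Apply \eqref{bil} to sample paths and let $r\to\infty$. The ergodic theorem gives $\|X_I\bar Y_J\|\le C\|X_I\|\|Y_J\|$ for Whitney pairs. This product has spectrum in $\gamma(I)-\gamma(J)$, and $\gamma(u)-\gamma(u')$ is injective off the diagonal. Hence the sum of the products over a Whitney decomposition of $\{u\ne u'\}$ converges in $L^2$, with norm at most $C\|X\|\|Y\|$.

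The difference between $X\bar Y$ and this sum is an $L^1$ limit of functions whose spectra shrink to $\{0\}$. It is therefore invariant, and equals $\la X,Y\ra$. Thus $\|X\|_4\le C\|X\|$.

For disjoint closed intervals $I,J$, the spectra of $|X_I|^2$ and $|Y_J|^2$ meet only at $0$, because chords over $I$ and over $J$ have different slopes. So these two functions are uncorrelated, that is, $\|X_I\bar Y_J\|=\|X_I\|\|Y_J\|$. Products belonging to disjoint closed rectangles off the diagonal are orthogonal. By continuity in $L^4$ this persists when the rectangles touch. Subdividing into small rectangles proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
Here $h(u)=u\log u$ and $s=\log(1/x)$. By complex conjugation and exhaustion it suffices to treat $(b,y)$ in a compact rectangle $\cR\subset(1,\infty)\times(0,\infty)$. Let $m\ge0$ be a smooth weight, compactly supported in that quadrant, with $m\ge1$ near $\cR$. Put
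\begin{gather*}
S_x(\phi)=x^{1/(2b)}\sum_k\phi(xk^b)e^{-iyk^b},\qquad
\la\phi,\phi'\ra_b=\frac1b\int_0^\infty\phi\overline{\phi'}\,u^{1/b-1}du,\\
q(\phi,\phi')=S_x(\phi)\overline{S_x(\phi')}-\la\phi,\phi'\ra_b .
\end{gather*}

\subsubsection{The fourth moment}
\begin{Lemma}\label{Lmom}
There is $\eps_0>0$ such that, for $\phi_i$ supported in $I_0$ with $\|\phi_i^{(j)}\|_\infty\le C_jx^{-j\eps_0}$ for all $j\ge0$,
\[
\int m\,q(\phi_1,\phi_2)\overline{q(\phi_3,\phi_4)}\,db\,dy
=\int m\,\la\phi_1,\phi_3\ra_b\la\phi_4,\phi_2\ra_b\,db\,dy+O(x^{\eps_0}).
\]
\end{Lemma}

\begin{proof}
Take $4\eps_0<\min(1/b,1-1/b)$ on the support of $m$. In the second moments, integration in $y$ makes the off-diagonal terms negligible. The fourth moment is a sum over quadruples, with phase $y(k_1^b+k_2^b-k_3^b-k_4^b)$. Put $u_i=xk_i^b$ and
\[
d=|u_1+u_2-u_3-u_4|+|u_1-u_3||u_1-u_4| .
\]
For real $g\in C^2(\RR)$ there are points $\alpha,\alpha'$ in a bounded set with
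\begin{equation}\label{mvt}
\textstyle\sum\pm g(u_i)=g'(\alpha)\sum\pm u_i+g''(\alpha')(u_1-u_3)(u_1-u_4),
\end{equation}
the signs being $++--$. The gradient of the phase has components $x^{-1}\sum\pm u_i$ and $y(bx)^{-1}\sum\pm u_i(\log u_i+s)$. Apply \eqref{mvt} to a uniformly convex extension of $u\log u$ from $I_0$. This shows that the gradient has size $\gtrsim d/(xs)$. Again by \eqref{mvt}, the derivatives of order $j$ are $O(s^jd/x)$. Also $d$ varies by a bounded factor on the support of the amplitude, since changing $b$ there applies a map with bounded $C^2$ norm to the $u_i$.

A derivative of the amplitude costs $O(sx^{-\eps_0})$. Repeated integration by parts therefore discards every quadruple, except those with $d\le x^{1-2\eps_0}$ throughout the support.

Fix $b$ and let $N=x^{-1/b}$. In a remaining quadruple, $k_2$ is determined by the other three indices, and $|k_1-k_3||k_1-k_4|\lesssim N^2x^{1-2\eps_0}$. So there are $O(sN^3x^{1-2\eps_0})$ of them with $\{k_1,k_2\}\ne\{k_3,k_4\}$, each of weight $O(N^{-2})$. The diagonal quadruples give Riemann sums for the two pairings, with error $O(x^{-\eps_0}/N)$.
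\end{proof}

\subsubsection{Local limits}
Fix $\phi\in C_c^\infty(0,\infty)$ and consider the field
\[
X(t)=X_{x,b,y}(t)=S_x(\phi\,e^{it\cdot\gamma}),\qquad t\in\RR^2 .
\]
Let $\mathcal X_b$ be the stationary circular Gaussian field with covariance $\mathcal K_b(t)=\la\phi e^{it\cdot\gamma},\phi\ra_b$. Let $\Phi(X,b)$ be a bounded Lipschitz function of $b$ and of the restriction of $X$ to a fixed disc, in the sup norm. Put $R=s^{16}$ and $\Av g=\int g(Rt)\chi(t)^2dt$.

\begin{Lemma}\label{Lwin}
For each $\eps>0$, the set $\mathcal B_s$ of $(b,y)\in\cR$ where
\[
\big|\Av\,\Phi(X(t+\cdot),b)-\EE\,\Phi(\mathcal X_b,b)\big|>\eps
\]
has measure $O(s^{-2})$.
\end{Lemma}

\begin{proof}
Lemma \ref{Lmom} applies to $X(t)$ for $|t|\le x^{-\eps_0}$. Larger $t$ contribute negligibly to all averages below, since $N_0$ is large and $|X|\lesssim x^{-1/2}$.

For $t_0\in\QQ^2$ let $q(t)=X(t+t_0)\overline{X(t)}-\mathcal K_b(t_0)$. Split $\phi$ into smooth pieces of length $\asymp\ell_0=R^{-1/8}$, with non-neighboring pieces $\gtrsim\ell_0$ apart. Group consecutive pieces into dyadic blocks $\phi_I$, with corresponding fields $X^I$. Then
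\[
q=q_*+\sum_{\ell\ge\ell_0}q_\ell ,
\]
where $q_*$ collects the centered products of equal or neighboring pieces, and $q_\ell$ is the sum of $X^I(t+t_0)\overline{X^J(t)}$ over $O(1/\ell)$ Whitney pairs of dyadic size $\ell$. Lemma \ref{Lmom} gives $\int m\,\Av|q_*|^2\lesssim\ell_0$.

Since $1/R\le\ell^2$, the $O(1/R)$-neighborhoods of the Fourier supports of the terms of $q_\ell$ have bounded overlap. Use this, and then average \eqref{bil} with $r=\sqrt R$ over its center:
\[
\Av|q_\ell|^2\lesssim\sum_{(I,J)}\Av\big[\mathcal E_rX^I(t+t_0)\,\mathcal E_rX^J(t)\big].
\]
The kernel of $\mathcal E_r$ has Fourier support in $|w_1|\lesssim1/r$. By Lemma \ref{Lmom}, $\mathcal E_rX^I$ thus differs from $\|\phi_I\|_b^2=O(\ell)$ by a term of mean square $O(1/r)$ with respect to $m$. Summing over $\ell$, we get a function $Z=Z_{t_0}(x,b,y)$ such that, for all $\lambda>0$,
\begin{equation}\label{low}
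\Big(\Av\Big|q-\sum_{\ell>\lambda}q_\ell\Big|^2\Big)^{1/2}\le C\sqrt\lambda+Z,
\qquad\int mZ^2\lesssim\ell_0+\frac1{\ell_0r}\lesssim s^{-2}.
\end{equation}

Take a sequence $(x_n,b_n,y_n)$ with $x_n\to0$, $b_n\to b$, and $Z_{t_0}\to0$ for every rational $t_0$. By \eqref{low}, $\Av|X|^4$ is bounded. As $X$ is band-limited, the laws of $X(t+\cdot)$ under $\Av$ are tight in $C(\RR^2)$. Every limit is stationary.

The functions $q_\ell$ with $\ell>\lambda$ have no frequencies in a disc $|w|<c\lambda$. So, in the limit, the convolution of $q$ with an averaging kernel whose Fourier support lies in that disc has norm $O(\sqrt\lambda)$. Hence the invariant part of $q$ vanishes. Almost every ergodic component of the limit therefore has covariance $\mathcal K_b$, and by Theorem \ref{T1} it is the law of $\mathcal X_b$.

It follows that there are $\eps'>0$ and finitely many $t_0$ such that, for small $x$, every point of $\mathcal B_s$ has $Z_{t_0}>\eps'$ for one of them. Chebyshev's inequality finishes the proof.
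\end{proof}

\subsubsection{Averaging over scales}
Let $P_s$ be the conditional expectation on the dyadic partition of $\cR$ with mesh $\asymp e^{-s+\sqrt s}$. The next lemma is proved in \S\ref{App}.

\begin{Lemma}\label{Llln}
If $\|\Xi_s\|\le1$ and $\|\nabla\Xi_s\|\le se^s$ in $L^2(\cR)$ for $s\ge1$, then
$\big\|\int_1^T(\Xi_s-P_s\Xi_s)\,ds\big\|\le CT^{3/4}$.
\end{Lemma}

Put $\Xi_s(b,y)=\Phi(X_{x,b,y},b)-\EE\Phi(\mathcal X_b,b)$. We claim that
\begin{equation}\label{avg}
\int_{\cR}\Xi_s\to0,\qquad\frac1T\int_0^T\Xi_s\,ds\to0\quad\text{a.e. on }\cR .
\end{equation}
For $|t|\le sR$ define
\[
\Theta_t(b,y)=(b',y')=\big(b(1-xt_2/y),\;y-xt_1+xst_2\big).
\]
This map is within $xs^{O(1)}$ of the identity in $C^1$. For $u=xk^b$ in a compact subset of $(0,\infty)$,
\[
y'k^{b'}=yk^b-t\cdot\gamma(u)+O(xs^{O(1)}).
\]
Summing the errors termwise shows that $X_{x,b',y'}$ and $X_{x,b,y}(t+\cdot)$ differ locally by $O(x^{1/2}s^{O(1)})$. Composition with $\Theta_t$ changes $P_s\Xi_s$ by $o(1)$ uniformly. Averaging over $t$ gives
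\[
|P_s\Xi_s|\le\eps+o(1)+CP_s\mathbf 1_{\mathcal B_s}.
\]
By Lemma \ref{Lwin} this proves the first claim. It also shows that the Ces\`aro means of $P_s\Xi_s$ tend to zero a.e., since $\int_1^\infty P_s\mathbf 1_{\mathcal B_s}ds<\infty$ a.e.

The derivatives of $S_x(\phi)$ in $b$ and $y$ are combinations of sums of the same kind, with coefficients $O(se^s)$. By Lemma \ref{Lmom} and Sobolev's inequality in $t$, Lemma \ref{Llln} applies to a constant multiple of $\Xi_s$. This gives the second claim along $T=n^4$, and then for all $T$ because $\Xi_s$ is bounded.

Take $\Phi=e^{i\Re X(0)}$ in \eqref{avg}. We obtain, for a.e.\ $(b,y)$,
\begin{equation}\label{one}
\frac1T\int_0^Te^{i\Re S_x(\phi)}ds\to e^{-\|\phi\|_b^2/4}.
\end{equation}
Next take $\Phi_r=\big|r^{-1}\int_0^re^{i\Re X(t_1,0)}dt_1-e^{-\|\phi\|_b^2/4}\big|$. The Gaussian process $\mathcal X_b(\cdot,0)$ has continuous spectral measure, so it is ergodic, and $\EE\Phi_r(\mathcal X_b,b)\to0$ as $r\to\infty$. Moreover $X(t_1,0)$ is exactly $S_x(\phi)$ evaluated at $(b,y-xt_1)$. If $\cY$ is the $y$-side of $\cR$, it follows that
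\[
\Delta_x(b):=\Big|\frac1{|\cY|}\int_{\cY}e^{i\Re S_x(\phi)}dy-e^{-\|\phi\|_b^2/4}\Big|
\le\frac1{|\cY|}\int_{\cY}\Phi_r\,dy+O(rx).
\]
Using \eqref{avg} and letting $r\to\infty$, we get
\begin{equation}\label{two}
\int\Delta_x(b)\,db\to0,\qquad\frac1T\int_0^T\Delta_{e^{-s}}(b)\,ds\to0\quad\text{for a.e. }b .
\end{equation}

\subsubsection{Removal of the cutoff}
We need two bounds, uniform for $\phi$ in a bounded subset of $C_c^\infty(I_0)$:
\begin{equation}\label{tails}
\sup_{x>0}\int_{\cY}|S_x(\phi)|^2dy\le C,\qquad
\int_{\cR}\sup_{T\ge1}\frac1T\int_{-\infty}^T|S_{e^{-s}}(\phi)|^2ds\le C .
\end{equation}
The first is the mean value inequality for the $1$-separated frequencies $k^b$. For the second let $\Xi_s=q(\phi,\phi)$. By Lemma \ref{Lmom}, the average of $\Xi_s$ over the shifts $y\mapsto y-xt$, $0\le t\le s^2$, has norm $O(1/s)$. These shifts change $P_s\Xi_s$ by $O(se^{-\sqrt s/2})$ in norm. With Lemma \ref{Llln} this gives $\|T^{-1}\int_1^T\Xi_s\,ds\|\lesssim T^{-1/4}$. Summing over dyadic $T$ and using positivity proves the bound; note that $S_x(\phi)=0$ for large $x$.

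Choose a smooth partition $1=\sum_{j\in\ZZ}\phi_0(2^{-j}u)$ on $(0,\infty)$. Then
\[
F_{b,y,x}(\zeta)=\sum_jF_j(\zeta),\qquad
F_j(\zeta)=2^{j/(2b)}S_{2^{-j}x}\big(\phi_0(u)e^{-2^j\zeta u}\big).
\]
By \eqref{tails}, the two quantities there, formed with $F_j(\zeta)$, are $O(2^{-c|j|})$, locally uniformly in $\zeta$. Hence $\sum_{|j|>n}F_j$ tends to zero in mean square in $L^2_{\rm loc}(d\zeta)$ as $n\to\infty$. For the averages over $y$ this is uniform in $x$. For the averages over scales it is uniform in $T$, at a.e.\ $(b,y)$.

Montel's theorem now gives tightness. By the Cram\'er--Wold device, convergence to $\cG_b$ reduces to convergence of the averages of $e^{i\Re S_x(\phi)}$ for countably many $\phi\in C_c^\infty(0,\infty)$. So \eqref{one} proves (iii). The first part of \eqref{two} proves (i), by passing to a.e.\ convergent subsequences.

For (ii), add the functions $\Delta_x(b)$ over these $\phi$ and all rational intervals $\cY\subset(0,\infty)$, with summable weights. The sum is nonnegative and its Ces\`aro means in $s$ tend to zero. It therefore tends to zero outside a set of density zero. \qed

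\subsection{Proof of Corollary \ref{Cor}}
Part (i) follows from Theorem \ref{T2}(ii) at $\zeta=1$, since second moments are bounded. By Theorem \ref{T2}(iii), $F_{b,y,x}$ enters every open set of positive Gaussian measure for arbitrarily small $x$. This gives the lower and upper limits. The support of $\cG_b$ contains a nonzero function vanishing at any prescribed point, namely a combination of two covariance kernels. For $c\in\CC$, apply Rouch\'e's theorem to $F_{b,y,x}-cx^{1/(2b)}$ on a small disc inside the sector. \qed

\subsection{Proof of Theorem \ref{T3}}
Take $h(u)=u^b$, $N=x^{-1/b}$, $\phi\in C_c^\infty(0,\infty)$, and
\[
X(t)=N^{-1/2}\sum_k\phi(k/N)\,e^{it\cdot\gamma(k/N)}e^{i\theta k-iyk^b}.
\]
Translating $t$ amounts to shifting $(\theta,y)$ by $(t_1/N,-xt_2)$, so every limit in law is stationary.

Compute fourth moments with a smooth majorant of $\mathbf 1_{\cY}$. Integration in $\theta$ forces $k_1+k_2=k_3+k_4$. By \eqref{mvt}, integration in $y$ then leaves only $|k_1-k_3||k_1-k_4|\le N^{2-b+\eps}$. For small $\eps$ this allows $o(N^2)$ off-diagonal quadruples, so the analogue of Lemma \ref{Lmom} holds with error $o(1)$.

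Hence, in any limit, the averages of $X(t+t_0)\overline{X(t)}$ over large discs converge in $L^2$ to $\int|\phi|^2e^{it_0\cdot\gamma}du$. Almost every ergodic component has this covariance, and is Gaussian by Theorem \ref{T1}. The cutoff is removed as above, by the mean value inequality. \qed

\section{Proof of Theorem \ref{T1}}\label{S4}

Suppose the theorem is false. We construct a system in which self-joinings close to the diagonal come from a Lie group. We show that nearby orbits in it can only drift apart linearly. A certain wave then has only $R^{1+o(1)}$ essentially different samples on a window of size $R$, whereas Lemma \ref{L4} requires at least $cR^2$.

\subsection{A system with few self-joinings}
A \emph{self-joining} is a measure $\lambda$ on $\Omega\times\Omega$ with marginals $\PP$, invariant under all $T_t\times T_t$. Its \emph{covariance} is the contraction $\Cv$ of $\cH$ given by
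\[
\la\Cv Y,Y'\ra=\int Y(\omega')\overline{Y'(\omega)}\,d\lambda(\omega,\omega').
\]

\begin{Proposition}\label{Prig}
There is an ergodic system with $\cH\ne0$ and a Lie group $L$ with the following properties. The group acts continuously by automorphisms of the measure algebra, contains the $T_t$ in its center, and acts faithfully on $\cH$. If covariances $\Cv_n$ of ergodic self-joinings tend weakly to $1$, then $\Cv_n\in L$ for large $n$, and $\Cv_n\to1$ in $L$.
\end{Proposition}

\begin{proof}
\emph{An extremal wave.} Some wave $X^0$ of an ergodic system has $\EE e^{i\Re X^0}\ne e^{-\|X^0\|^2/4}$. By approximation we may assume that its spectral density is bounded, say by $H$. Choose $c\in\CC$ so that the functional
\[
\mathcal J(X)=\Psi(X)-\|X\|^2,\qquad\Psi(X)=\Re\big[c\,(e^{\|X\|^2/4}\,\EE e^{i\Re X}-1)\big],
\]
is positive at $X^0$. We maximize $\mathcal J$ over all waves with density at most $H$, in all ergodic systems. In each system these waves form a bounded convex set.

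The laws of the fields of a maximizing sequence are tight in $C(\RR^2)$, because the fields are band-limited. Take a limit. By Lemma \ref{L4}, the covariances converge, and the averages of $X(t+t_0)\overline{X(t)}$ over large discs have uniformly small variance. So almost all ergodic components of the limit have the same covariance. They are admissible, and the average of their values of $\mathcal J$ is the supremum. Hence a maximizer $X\ne0$ exists.

\emph{Local compactness.} Put $g=e^{i\Re X}$. Direct differentiation gives
\[
\Psi''_X(Y,Y)=-\Re\Big[c\,e^{\|X\|^2/4}\,\EE\,g\big((\Re Y)^2-\tfrac12\|Y\|^2\big)\Big]+\text{a bounded form of rank}\le2 .
\]
For an orthonormal basis $e_j$ of $\cH$, \eqref{wick} shows that the $e_j\bar e_k-\delta_{jk}$ are orthonormal, and that the $e_je_k$, $j\le k$, are orthogonal with bounded norms. By Bessel's inequality, $\Psi_X''$ is a Hilbert--Schmidt form on the real Hilbert space $\cH$. By the $L^4$ bound it is Lipschitz in $X$ in operator norm. All bounds are independent of the system.

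Let $X',X''$ be maximizers in the same system, within $2\delta_0$ of $X$, and put $Y=(X'-X'')/2$. Comparing with their midpoint gives
\[
2\|Y\|^2\le\Psi_X''(Y,Y)+C\delta_0\|Y\|^2 .
\]
Fix $\delta_0$ with $C\delta_0\le1$. Let $\Pi$ project on the eigenvectors of $\Psi''_X$ with eigenvalue above $1/2$. It has bounded rank, and $\|\Pi Y\|\gtrsim\|Y\|$. So an $\eps$-separated set of maximizers within $2\delta_0$ of a given maximizer has size bounded in terms of $\eps$ alone.

\emph{Saturation.} Let $\cM_n$ consist of the maximizers reachable from $X$ by at most $n$ steps of length $<\delta_0$ through maximizers, and let $\cM=\bigcup\cM_n$. The size of a $1/j$-separated subset of $\cM_n$ is bounded in terms of $n$ and $j$. Enumerate the pairs $(n,j)$, pass successively to ergodic extensions maximizing these sizes, and take the inverse limit. In any further ergodic extension, every element of $\cM_n$ is within $1/j$ of the old $L^2$ space for all $j$. Thus $\cM$ no longer grows.

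The set $\cM$ is $T$-invariant. Pass to the factor it generates. It remains true that $\cM$ does not grow in ergodic extensions, since two ergodic extensions of a factor have a common ergodic extension.

Let $L_0$ be the group of automorphisms commuting with $T$ and preserving $\cM$, with the strong operator topology. If $\|\ell X-X\|<\delta_0$, then $\ell^{\pm1}\cM_n\subset\cM_{n+1}$, which is totally bounded. Since $\cM$ generates, these $\ell$ form a relatively compact set. So $L_0$ is locally compact.

Suppose an ergodic self-joining has $\|X(\omega')-X(\omega)\|<\delta_0$. It is an ergodic extension of each coordinate, so the two copies of $\cM$ coincide in it. The joining is therefore the graph of an element of $L_0$.

\emph{Passage to a Lie group.} By the Gleason--Yamabe theorem (\S\ref{Quoted}), $L_0$ has an open subgroup $L_1$ with a compact normal subgroup $N$ such that $L_1/N$ is a Lie group. Take $N$ so small that the $N$-average of $X$ is nonzero and within $\delta_0/4$ of $X$. Let $N'$ be the pointwise stabilizer in $L_0$ of the space $\cH^N$ of $N$-invariant waves. It is compact, contains $N$, and is normalized by $L_1$. So $L=L_1N'/N'$ is a Lie group. It acts on the factor of $N'$-invariant sets, and faithfully on the waves of this factor, which form $\cH^N$.

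Lift the given self-joinings of this factor to ergodic self-joinings of the previous system. For large $n$ these are graphs of elements $\ell_n$ in a compact subset of $L_0$. Every limit point of $\ell_n$ fixes $\cH^N$ pointwise, so it lies in $N'$. Hence $\ell_n\in L_1N'$ for large $n$, and its image $\Cv_n$ tends to $1$ in $L$.
\end{proof}

\subsection{Derivations}
We work from now on in the system of Proposition \ref{Prig}. The Lie algebra $\fl$ of $L$ acts faithfully on the space $\cH^\infty$ of smooth vectors. It contains $G$ in its center.

Let $A$ be an abelian subalgebra with $G\subset A\subset\fl$, and write $T_a=\exp a$. Let $\Sigma\subset A^*$ be the spectrum of $A$ on $\cH$. Functions of $w\in A^*$ act by the spectral theorem, and $a$ acts as $i\,a\cdot w$. Extend the standard basis $a_1,a_2$ of $G$ to a basis $(a_j)$ of $A$, and put $w_j=a_j\cdot w$ and $u=w_1$. Let $\fz$ be the centralizer of $A$ in $\fl$.

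\begin{Definition}
A \emph{relation} of $A$ is a polynomial $Q$ in $w$, with coefficients real analytic in $u\in U$, that vanishes on $\Sigma$. An example is $w_2-h(u)$. The common zero set of the relations is denoted by $V$. A \emph{$k$-derivation} is a $k$-linear map $\beta:A^k\to\fz$ such that, in each slot and for each relation,
\[
\sum_j\partial_jQ(w)\,\beta(\dots,a_j,\dots)=0\quad\text{on }\cH^\infty .
\]
We call $A$ a \emph{tower} if it arises from $G$ in finitely many steps, each of which adjoins the values of a multi-derivation of the current algebra.
\end{Definition}

Let $\fd$ be the space of $1$-derivations with values in $A$. We view $\xi\in\fd$ also as the vector field $w\mapsto\xi^*w$, acting on functions. Then $\fd$ consists of the linear vector fields that map relations to relations, so it is a Lie algebra. By analyticity its flows preserve $V$, as long as $u$ stays in $U$.

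The next lemma is the only place where transcendence is used.

\begin{Lemma}\label{LAx}
For fixed $\xi,\xi'\in\fd$, the ratios $(\xi'u)(w')/(\xi u)(w)$ with $w,w'\in V$, $u(w)=u(w')$ and $(\xi u)(w)\ne0$ form a countable set.
\end{Lemma}

\begin{proof}
Solve $u(e^{t\xi^*}w)=u(e^{s\xi'^*}w')$ for an analytic germ $t=t(s)$ with $t(0)=0$. The ratio is $t'(0)$, and we may assume it is nonzero. Let $\lambda_1,\dots,\lambda_r$ and $\mu_1,\dots,\mu_{r'}$ be $\ZZ$-bases of the groups generated by the eigenvalues of $\xi$ and of $\xi'$.

The fields $\CC(t,e^{\lambda_it})$ and $\CC(s,e^{\mu_js})$ have transcendence degrees at most $r+1$ and $r'+1$. Both contain the germs $u$ and $w_2=h(u)$, which are algebraically independent. Their compositum therefore has degree at most $r+r'$. By Ax's theorem (\S\ref{Quoted}), the germs $\lambda_it,\mu_js$ are linearly dependent over $\QQ$. Hence $t'(0)\in\QQ(\lambda_i,\mu_j)$.
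\end{proof}

\begin{Lemma}\label{Ltower}
There is a tower $A$ with no nonzero $2$-derivation, all of whose $1$-derivations belong to $\fd$.
\end{Lemma}

\begin{proof}
Let $k(A)$ be the largest $k\ge1$ for which a nonzero $k$-derivation exists, or $0$ if there is none. In any slot, replacing $a_1$ by $a_2$ multiplies a multi-derivation by $h'(u)$. So a nonzero $k$-derivation of $G$ has $\psi=\beta(a_1,\dots,a_1)\ne0$, and $h'(u)^j\psi\in\fl$ for $j\le k$. These operators are linearly independent, because $u$ has no eigenvalues. Thus $k(G)<\dim\fl$.

Suppose that $k=k(A)\ge1$ and that some $k$-derivation $\beta$ has a value outside $A$. The bracket $[\beta,\beta]$ is a $2k$-derivation, so it vanishes. Hence $A'=A+\operatorname{span}\beta(A^k)$ is abelian. For each relation $Q$ of $A$,
\begin{equation}\label{newrel}
\sum_j\partial_jQ(w)\;\beta(\dots,a_j,\dots)\cdot w
\end{equation}
is a relation of $A'$.

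Let $\beta'$ be a nonzero $l$-derivation of $A'$, with $l\ge2$. Insert $\beta$ into $n$ of its slots and restrict the others to $A$, choosing $n$ minimal so that the result is nonzero. The result is a multi-derivation of $A$. To check this in an inner slot, apply $\beta'$ to \eqref{newrel}; the terms coming from differentiating $\partial_jQ$ have only $n-1$ insertions, and vanish. The number of slots is $l+n(k-1)$, and this cannot exceed $k$. So $n=0$ and $l\le k$. Thus $k(A')\le k(A)$, and restriction to $A$ is injective on $l$-derivations for $l\ge2$.

Starting from $G$, repeat this step. It stops, since $\dim\fl<\infty$, at a tower $A$ whose $k(A)$-derivations all take values in $A$. Suppose $k(A)\ge2$, and take a nonzero such $\beta$. It is nonzero on $G$. Then $\xi=\beta(a_1,a_1,\dots,a_1,\cdot)$ and $\xi'=\beta(a_2,a_1,\dots,a_1,\cdot)$ lie in $\fd$, and on $\Sigma$ we have $\xi u\not\equiv0$ and $\xi'u=h'(u)\,\xi u$. By Lemma \ref{LAx}, $u$ takes countably many values on a set of nonzero spectral measure. This is impossible.
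\end{proof}

Fix this $A$. Let $A_1$ be the smallest $\fd$-invariant subspace containing $G$; it is also a tower. Choose a complement $A_2$, and write $a=(a',a'')$ and $v=(v',v'')$ for $a\in A$ and $v\in A^*$.

\begin{Lemma}\label{LE}
There are a Borel set $E\subset\Sigma$ of nonzero spectral measure, an element $\xi_0\in\fd$, and a linear form $\vartheta$ on $\fd$, such that
\[
(e^{\xi}a)\cdot w=(e^{\vartheta(\xi)\xi_0}a)\cdot w\qquad(\xi\in\fd,\ a\in A_1,\ w\in E).
\]
\end{Lemma}

\begin{proof}
If every $\xi u$ vanishes on $\Sigma$, then $\fd$ kills $G=A_1$, and we take $\xi_0=0$. Otherwise pick $\xi_0$ with $\xi_0u\not\equiv0$ on $\Sigma$. By Lemma \ref{LAx} there are $E$ and $\vartheta$ such that $\xi_0u\ne0$ and $\xi u=\vartheta(\xi)\,\xi_0u$ on $E$. A continuous function with countably many values on a connected set is constant. So the identity persists on the local $\fd$-orbits of points of $E$.

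On these orbits, the flow of any $\xi\in\ker\vartheta$ preserves $u$. By Lemma \ref{LAx} for the pair $\xi_0,\xi_0$, it also preserves $\xi_0u$. Hence $[\xi,\xi']u=0$ there for all $\xi'\in\fd$, and $\ker\vartheta$ is an ideal. On the orbits it kills $u$ and $w_2=h(u)$. Being an ideal, it kills all their iterated $\fd$-derivatives, which span the functions $a\cdot w$, $a\in A_1$. Expanding the exponentials gives the claim.
\end{proof}

For $R\ge\rho$ let $D_{R,\rho}\,a=(Ra',\rho a'')$. For $\tau\in[0,1]$ let $\mathcal N_\tau$ consist of the following $A$-valued functions $n(w)$:
\[
(\tau\nabla'Q,\nabla''Q)\ \text{ for relations of }A,\qquad(\nabla'Q,0)\ \text{ for relations of }A_1 .
\]

\begin{Lemma}\label{Lslope}
There is a map $\slo$ from the nonzero vectors of $A^*\otimes\CC$ to $\CC\cup\{\infty\}$ with the following properties.

(i) If $w\in V$ and $v\cdot n(w)=0$ for all $n\in\mathcal N_\tau$, then $\slo(v)=h'(u(w))$.

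(ii) Let $V_0\subset V\cap\{u\in I\}$ be compact, with $I$ a closed interval. On the closed cone generated by all the sets $D_{R,\rho}^*(V_0-V_0)$, the map $\slo$ takes its values in $h'(I)$.
\end{Lemma}

\begin{proof}
Call $v$ tangent at $w$ if $dQ(w)v=0$ for all relations. For each tower we construct a slope map with two properties. It equals $h'(u(w))$ on vectors tangent at $w\in V$. On real multiples of a secant $w-\tilde w$ of $V$, it lies between $h'(u(w))$ and $h'(u(\tilde w))$.

For $G$ take $v_2/v_1$. Suppose $A'$ arises from $A$ by adjoining the values of $\beta$. If $v|_A\ne0$, use the slope of $v|_A$. Otherwise fix all arguments of $\beta$ but one, so that $\tilde v=\beta(\cdot,\dots)\cdot v$ is nonzero, and use the slope of $\tilde v$. Differentiating \eqref{newrel} in the tangent case, or subtracting its values at $w$ and $\tilde w$ in the secant case, shows that $\tilde v$ is tangent at $w|_A$.

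Now let $\slo(v)$ be the $A_1$-slope of $v'$ if $v'\ne0$, and the $A$-slope of $v$ otherwise. Then (i) is immediate. For (ii), note that a limit of multiples of secants of a compact set is a multiple of a secant or a tangent vector. If $v$ is in the cone and $v'\ne0$, then $v'$ is such a limit for $A_1$. If $v'=0$, then $v$ is such a limit for $A$, because $R\ge\rho$.
\end{proof}

A closed cone on which $\slo$ takes values in $h'(I)$ will be called an \emph{$I$-cone}. Cones belonging to disjoint intervals meet only at $0$. We use this through the following compensated compactness lemma, proved in \S\ref{App}.

\begin{Lemma}\label{Lcc}
Let $f_n\to f$ and $g_n\to g$ weakly in $L^2((1+|a|)^{-N}da)$, for some $N$. Suppose their Fourier supports lie in two fixed closed cones that meet only at $0$. Then $f_n\bar g_n\to f\bar g$ as distributions.
\end{Lemma}

\subsection{The drift of nearby orbits}
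Let $\cS$ be the space of waves that have compact $A$-spectrum and are smooth for the centralizer of $A$ in $L$. It is dense, and stable under bounded Borel functions of $w$. Choose a finite tuple $\bY=(Y_1,Y_2,\dots)$ in $\cS$ and $\delta_1>0$ as follows.
\begin{enumerate}
\item[(Y1)] $Y_1$ and $Y_2$ are nonzero, are spectrally carried by $E$, and have bounded spectral densities on two disjoint closed intervals.
\item[(Y2)] The map $\psi\mapsto\psi\bY$ is injective on $\fz$. If the covariance $\Cv$ of an ergodic self-joining commutes with $A$ and $e:=2\Re\la(1-\Cv)\bY,\bY\ra\le\delta_1$, then $\Cv=\exp\psi$ with $\psi\in\fz$ and $|\psi|^2\asymp e$.
\end{enumerate}
Since $\|(1-\Cv)\bY\|^2\le e$, Proposition \ref{Prig} gives (Y2) once $\bY$ contains enough terms of a dense sequence.

Realize the action of $A$ as a continuous action on a compact metric space $\Omega$. Let $\cS_0\subset\cS$ be countable and dense, contain the $Y_i$, and be stable under a basis of $\fz$ and under spectral projections on rational boxes. We discard a null set so that, for $Y\in\cS_0$, the path $a\mapsto Y(T_a\omega)$ is smooth, tempered, and annihilated by every $C_c^\infty$ Fourier multiplier vanishing on the spectrum of $Y$. This is possible because these multipliers form a separable space.

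Let $(f_i)$ list a dense sequence of continuous functions $g$, the functions $|Y-g|^4$ with $Y\in\cS_0$, and $|Y_1Y_2|$. Let $(\varphi_j)$ list the weight $(1+|a|)^{-3\dim A}$ and a dense sequence in $C_c(A)$. For $D=D_{R,\rho}$, call $\omega$ \emph{$(\eta,D)$-typical} if $\rho\ge1/\eta$ and
\[
\Big|\int\varphi_j(a)f_i(T_{Da}\omega)\,da-\EE f_i\int\varphi_j\Big|<\eta\qquad(i,j\le1/\eta).
\]

\begin{Lemma}\label{Ltyp}
Given $\eta$, the following holds for all large $R_0$ and all $R\ge R_0$. A set of measure at least $1/2$ is $(\eta,D)$-typical simultaneously for all $D=D_{\rho,\rho}$ and $D=D_{R,\rho}$ with $R_0\le\rho\le R$.
\end{Lemma}
The proof is in \S\ref{App}.

\begin{Definition}
A \emph{joining field of type} $\tau$ is a measurable family $(\lambda_a)_{a\in A}$ of $A$-invariant self-joinings whose covariances $\Cv(a)$ satisfy the following, for all waves $Y,Y'$ with compact $A$-spectrum.
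\begin{enumerate}
\item[(a)] For closed intervals $I$, the function $\la\Cv(a)Y_I,Y_I'\ra$ has Fourier support in an $I$-cone.
\item[(b)] $\sum_j\partial_j\la\Cv(a)\,n_j(w)Y,Y'\ra=0$ as a distribution in $a$, for all $n\in\mathcal N_\tau$.
\item[(c)] Almost every $\Cv(a)$ is the covariance of a $G$-ergodic self-joining.
\end{enumerate}
\end{Definition}

\begin{Lemma}\label{Llim}
Let $\omega_n,\omega_n'$ be $(\eta_n,D_n)$-typical, with $\eta_n\to0$ and $\rho_n/R_n\to\tau$. Let $M_n,M_n'$ be exponentials of elements of $\fd$ tending to $0$. Along a subsequence, the images of Lebesgue measure under
\[
a\mapsto(a,\;T_{M_nD_na}\omega_n,\;T_{M_n'D_na}\omega_n')
\]
converge vaguely to $da\,d\lambda_a$, where $(\lambda_a)$ is a joining field of type $\tau$. The convergence extends to test functions involving products of at most four elements of $\cS_0$ or their conjugates.
\end{Lemma}

\begin{proof}
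Since $M_n$ preserves $A_1$ and $\rho_n\le R_n$, we have $D_n^{-1}M_nD_n\to1$, and likewise for $M_n'$. So typicality shows that the marginals of $\lambda_a$ are $\PP$, and allows us to approximate elements of $\cS_0$ by continuous functions in fourth mean. Invariance under $T_c\times T_c$ holds because $D_n^{-1}c\to0$ and $M_nc,M_n'c\to c$.

By density it suffices to prove (a) and (b) for $Y,Y'\in\cS_0$. Put $p(a)=Y(T_{M_n'a}\omega_n')$ and $p'(a)=Y'(T_{M_na}\omega_n)$. The flows of $\fd$ preserve $V$. So for large $n$ these paths have Fourier supports in $V$, close to the spectra of $Y$ and $Y'$, and they are annihilated by $Q(-i\partial)$ for every relation $Q$.

Suppose $Y,Y'$ live over $I$. By Lemma \ref{Lslope}(ii), $(p\,\overline{p'})(D_na)$ has Fourier support in a fixed $I'$-cone for large $n$, for any closed neighborhood $I'$ of $I$. Passing to the limit and intersecting over $I'$ gives (a).

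Write $Q(w)-Q(\tilde w)=\sum_j(w_j-\tilde w_j)q_j(w,\tilde w)$, where $q_j$ is the mean of $\partial_jQ$ on the segment from $\tilde w$ to $w$. Cut $q_j$ off smoothly outside the relevant compact set, and represent it as $\iint k_j(c,c')e^{ic\cdot w-ic'\cdot\tilde w}dc\,dc'$ with $k_j$ Schwartz. Then we have the exact conservation law
\[
\sum_j\partial_j\iint k_j(c,c')\,p(a+c)\,\overline{p'(a+c')}\,dc\,dc'=0 .
\]
Evaluated at $D_na$, the $j$th integral converges weakly to
\[
\iint k_j(c,c')\la\Cv(a)T_cY,T_{c'}Y'\ra\,dc\,dc'=\la\Cv(a)\,\partial_jQ(w)Y,Y'\ra .
\]
Use a basis adapted to $A_1\oplus A_2$, and multiply the rescaled law by $\rho_n$, or by $R_n$ if $Q$ is a relation of $A_1$. This gives (b).

For (c), apply Lemma \ref{Lcc} to two products $(p\,\overline{p'})(D_na)$ over disjoint closed rational intervals $I,J$. For a.e.\ $a$, it shows that $Y_I(\omega')\overline{Y_I'(\omega)}$ and $W_J(\omega')\overline{W_J'(\omega)}$ are uncorrelated under $\lambda_a$. By Lemma \ref{L4} this extends to all waves $Y,Y',W,W'$.

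Let $\Cv'$ be the covariance of a random $G$-ergodic component of $\lambda_a$, and put $c_I=\la\Cv'Y_I,Y_I'\ra$. Translating the first product by $T_t$ and averaging over $t$ shows that $c_I$ and $c_J$ are uncorrelated. For a partition of $I_0$ into short intervals,
\[
\operatorname{Var}\la\Cv'Y,Y'\ra=\operatorname{Var}\sum_Ic_I\le3\sum_I\|Y_I\|^2\|Y_I'\|^2 .
\]
This tends to zero with the mesh. So $\Cv'=\Cv(a)$ almost surely.
\end{proof}

Let $B$ be the unit ball of $A$. For a joining field put
\[
e(a)=2\Re\la(1-\Cv(a))\bY,\bY\ra=\int|\bY(\omega')-\bY(\omega)|^2d\lambda_a ,
\]
and define $e_I(a)$ in the same way with $\bY_I$.

\begin{Lemma}\label{Lsmall}
There are a finite-dimensional space $\mathcal P$ of polynomial maps $A\to\fz$ and a constant $C_0$ with the following property. Given $K$ and $\eps>0$, let $\delta$ be small enough. Then every joining field with $\int_Be\le\delta^2$ admits $\psi\in\mathcal P$ with $\|\psi\|_{L^2(B)}\le C_0\delta$ and
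\begin{equation}\label{approx}
\int_{KB}\int\big|\bY(\omega')-(\bY+\psi(a)\bY)(\omega)\big|^2d\lambda_a\,da<\eps^2\delta^2 .
\end{equation}
If $\tau=1$, we can take $\psi(a)=\psi_0+\xi a$ with $\xi\in\fd$.
\end{Lemma}

\begin{proof}
\emph{The linear equation.} Consider, for $\psi:A\to\fz$, the constant coefficient system
\begin{equation}\label{lin}
\sum_jn_j(w)\,\partial_j\psi(a)=0\quad\text{on }\cS,\qquad n\in\mathcal N_\tau .
\end{equation}
Its symbol is injective at every complex $v\ne0$. Indeed, suppose $\psi\in\fz\otimes\CC$ and $(v\cdot n(w))\psi=0$ for all $n$. By Lemma \ref{Lslope}(i) the range of $\psi$ is carried by a single value of $u$, so $\psi$ acts as zero. Its real and imaginary parts are skew-symmetric, so both vanish.

Hence the solutions are polynomials of bounded degree (\S\ref{Quoted}). The bound is uniform in $\tau$, since the systems with $\tau>0$ differ only by a rescaling. This defines $\mathcal P$. For $\tau=1$, the first derivative of a solution is a $1$-derivation and the second is a $2$-derivation. By Lemma \ref{Ltower}, $\psi(a)=\psi_0+\xi a$ with $\xi\in\fd$.

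\emph{Polynomial growth.} We have $e_I(a)\le e(a)/2$ whenever $I$ is shorter than a fixed $\ell_1$. If $e(a)\le\delta_1$, this follows from (c), (Y2) and $e_I\le\|\psi\bY_I\|^2$. Otherwise it follows from $e_I\le4\|\bY_I\|^2$.

Write $e(a)=\int\mu(a,w)\,d\sigma(w)$, where $\sigma$ is the $A$-spectral measure of $\bY$ and $0\le\mu\le4$. By (b), for a.e.\ $w$ the function $\mu(\cdot,w)$ is invariant under translation by $N_w=\operatorname{span}\{n(w):n\in\mathcal N_\tau\}$. Identify $A$ with $A^*$. By Lemma \ref{Lslope}(i) and compactness there is $\kappa>0$, independent of $\tau$, such that for each $a\ne0$ the points $w$ with $\operatorname{dist}(a/|a|,N_w^\perp)<\kappa$ lie over an interval shorter than $\ell_1$. They carry at most half of $e(a)$.

Let $1\le|a|\le\varrho:=1+\kappa^2/4$. For the remaining $w$, the coset $a+N_w$ meets $B$ in a ball of radius $\gtrsim\kappa$. Integrating over cosets gives $\int_{\varrho B}e\le C\int_Be$. The argument is invariant under dilations, so
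\begin{equation}\label{growth}
\int_{rB}e\le Cr^N\int_Be\qquad(r\ge1),
\end{equation}
with $C,N$ independent of the field.

\emph{Compactness.} Consider fields $\Cv_n$ with $\int_Be_n\le\delta_n^2\to0$ and $\tau_n\to\tau$. It suffices to verify the conclusion along a subsequence. Let $\bY'$ be either $\bY$ or $\psi\bY$, with $\psi$ in a basis of $\fz$. For a dyadic partition of $I_0$ put
\[
g_{n,I}=\delta_n^{-1}\la(\Cv_n(a)-1)\bY_I,\bY_I'\ra,\qquad g_n=\sum_Ig_{n,I}.
\]
Then $\sum_I|g_{n,I}|^2\le\max_I\|\bY_I'\|^2\,e_n/\delta_n^2$. By \eqref{growth} we may assume that all these functions converge weakly in a weighted $L^2$ space, with $g_n\to g$. By (a) and Lemma \ref{Lcc}, only equal or adjacent intervals contribute to the limit of $|g_n-g|^2$. So on every ball
\[
\limsup_n\int|g_n-g|^2\le C\max_I\|\bY_I'\|^2 .
\]
Refining the partition shows that $g_n$ converges strongly in $L^2_{\rm loc}$.

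For $\bY'=\bY$ we have $-2\Re g_n=e_n/\delta_n$, which tends to $0$ in $L^1_{\rm loc}$. Hence $e_n/\delta_n\to0$ in $L^2_{\rm loc}$. Let $\psi_n(a)$ be the logarithm of $\Cv_n(a)$ given by (Y2) where $e_n\le\delta_1$, and $0$ elsewhere. For every $Y\in\cS$,
\[
\|(\Cv_n-1-\psi_n)Y\|\le C_Ye_n .
\]
The other choices of $\bY'$ now show that $\psi_n/\delta_n$ converges in $L^2_{\rm loc}$ to some $\psi$, with $\|\psi\|_{L^2(B)}\le C_0$ by (Y2). Passing to the limit in (b) shows that $\psi$ solves \eqref{lin}. Finally, with $\delta_n\psi$ in place of $\psi$, the inner integral in \eqref{approx} is $O(e_n^2+|\psi_n-\delta_n\psi|^2)$. Its integral over $KB$ is $o(\delta_n^2)$.
\end{proof}

\subsection{Counting samples}
A \emph{framed point} is a pair $(\omega,M)$ with $M=e^\xi$, $\xi\in\fd$ and $|\xi|<\eta$. Its \emph{$D$-sample} is the function $\bY(T_{MDa}\omega)$ in $L^2(B)$. A \emph{$D$-class} is a set of framed points whose $D$-samples are pairwise within $\delta$.

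\begin{Lemma}\label{Lstep}
There is $C_1$ such that, for every $K\ge2$, all small $\delta$, and all $\eta$ small in terms of $K$ and $\delta$, the following holds. Let $(D,D')$ be either $(D_{R,R},D_{KR,KR})$ or $(D_{R,\rho},D_{R,\rho/K})$. Then a $D$-class whose points are typical for both $D$ and $D'$ splits into at most $C_1$ $D'$-classes. In the first case each frame $M$ is first replaced by some $Me^{-\xi/R}$, with $\xi\in\fd$ and $|\xi|\le1$.
\end{Lemma}

\begin{proof}
Fix $(\omega,M)$ in the class and let $\eps$ be small in terms of $K$. For every $(\omega',M')$ in the class there is $\psi$ as in Lemma \ref{Lsmall} with
\[
\big\|\bY(T_{M'Da}\omega')-(\bY+\psi(a)\bY)(T_{MDa}\omega)\big\|_{L^2(2KB)}\le\eps\delta .
\]
Otherwise a sequence of counterexamples with $\eta\to0$ would give, by Lemma \ref{Llim}, a field violating Lemma \ref{Lsmall}.

In the first case $\psi(a)=\psi_0+\xi a$. The derivatives of the paths are bounded in mean square, by typicality. So Taylor's formula gives, in $L^2(2KB)$,
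\[
(\bY+\psi(a)\bY)(T_{MRa}\omega)=(\bY+\psi_0\bY)(T_{Me^{\xi/R}Ra}\omega)+O_K(\delta^2+\eta\delta).
\]
Substitute $e^{-\xi/R}a$ for $a$, which replaces the frame $M'$ by $M'e^{-\xi/R}$, and put $\tilde\psi=\psi_0$. In the second case keep the frame and put $\tilde\psi(a)=\psi(a',a''/K)$.

In both cases the $D'$-sample of $\omega'$ is within $\delta/4$ of $(\bY+\tilde\psi(a)\bY)(T_{MD'a}\omega)$. Here $\tilde\psi$ lies in a ball of radius $C\delta$ in a fixed finite-dimensional space. The last expression is $C$-Lipschitz in $\tilde\psi$, because $\omega$ is typical for $D'$. These constants do not depend on $K$ or $\delta$. Partition the ball into sets of diameter $\delta/(2C)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T1}]
Choose $K>C_1^2$, then $\delta$ small, then $\eta$ small, and then $R_0$ large. Let $R=R_0K^n$, and take the set of measure at least $1/2$ from Lemma \ref{Ltyp}. Give its points the frame $1$. Their $D_{R_0,R_0}$-samples are bounded in the Sobolev space $H^1(B)$. They therefore fall into a number of classes that is bounded independently of $n$.

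Apply the first case of Lemma \ref{Lstep} $n$ times, and then the second case $n$ times. The frames remain admissible, since their total change is $O(1/R_0)$. We obtain $O(C_1^{2n})$ classes for $D=D_{R,R_0}$. Subdivide them so that any two frames $M=e^\xi$, $M'=e^{\xi'}$ in a class satisfy
\[
|\xi-\xi'|\le\delta/R_0,\qquad|\vartheta(\xi)-\vartheta(\xi')|\le\delta/R .
\]
There are now $O(C_1^{2n}R)$ classes.

For two frames in one class, Lemma \ref{LE} gives $M'M^{-1}Da\equiv Da+\Theta a$ modulo the annihilator of $E$, with $\Theta$ linear and $\|\Theta\|\le C\delta$. The paths of $Y_1$ and $Y_2$ are invariant under this annihilator. Change variables, and use the mean square bound on first derivatives. For any two points of a class we get
\begin{equation}\label{close}
\|Y_i(T_{Da}\omega)-Y_i(T_{Da}\omega')\|_{L^2(B/2)}\le C\delta\qquad(i=1,2),
\end{equation}
with $C$ independent of $K,\delta,R_0$ and $n$.

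Put $F=Y_1\bar Y_2$. By Lemma \ref{L4} and (Y1), $F\ne0$ and $\sigma_F$ has a bounded density on $\RR^2$. Fix $\omega$ in a class, and choose $g$ with $|g|=1$ and $g(a)F(T_{Da}\omega)\ge0$. If $\delta$ is small, typicality and \eqref{close} show that
\[
W(\omega')=\int_{B/2}g(a)F(T_{Da}\omega')\,da
\]
has modulus at least a fixed $c>0$ on the class. On the other hand, $D$ dilates $G$ by $R$. Plancherel's theorem on each coset of $G$ gives $\EE|W|^2\le CR^{-2}$. So each class lies in a set of measure $O(R^{-2})$, and
\[
\tfrac12=O(C_1^{2n}R^{-1})=O\big((C_1^2/K)^n\big).
\]
This is false for large $n$.
\end{proof}

\section{Appendix}\label{App}

\subsection{Proof of Lemma \ref{Llln}}
Let $P_s^+$ be the conditional expectation on the dyadic partition of mesh $\asymp e^{-s-\sqrt s}$. Poincar\'e's inequality gives $\|\Xi_s-P_s^+\Xi_s\|\lesssim se^{-\sqrt s}$, which is integrable in $s$. The martingale increments $(P_s^+-P_s)\Xi_s$ are bounded in norm. Two of them with $s,s'\le T$ are orthogonal when $|s-s'|>C\sqrt T$. So their integral over $[1,T]$ has squared norm $O(T^{3/2})$. \qed

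\subsection{Proof of Lemma \ref{Lcc}}
Subtracting the limits, we may assume $f=g=0$. Let $\varphi,\varphi'$ be Schwartz functions with compact Fourier supports. The supports of $\widehat{\varphi f_n}$ and $\widehat{\varphi'g_n}$ intersect inside a fixed bounded set. There both transforms tend to zero pointwise and boundedly. By Plancherel, $\int\varphi\overline{\varphi'}f_n\bar g_n\to0$. The products $\varphi\overline{\varphi'}$ are dense in the Schwartz space. \qed

\subsection{Proof of Lemma \ref{Ltyp}}
By ergodicity, each $f_i-\EE f_i$ is a finite sum of functions $g-T_cg$ with $g$ bounded, plus a remainder of arbitrarily small $L^1$ norm. For $g-T_cg$ the averages tend to zero uniformly as $\rho\to\infty$. For the remainder use Wiener's weak $(1,1)$ maximal ergodic inequality, which applies directly to the family $D_{\rho,\rho}$. For $D_{R,\rho}$ with $R$ fixed, majorize $|\varphi_j|$ by a product of integrable radially decreasing weights on $A_1$ and $A_2$. The average over $A_1$ is bounded on $L^1$ uniformly in $R$, and we then apply the maximal inequality for $A_2$. \qed

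\subsection{Overview of the quoted results}\label{Quoted}
\begin{enumerate}
\item \emph{Gleason--Yamabe} (see \cite{Tao}). Given a neighborhood of the identity in a locally compact group, there is an open subgroup $L_1$ with a compact normal subgroup $N$, contained in that neighborhood, such that $L_1/N$ is a Lie group.
\item \emph{Ax} \cite{Ax}. If $y_1,\dots,y_n\in s\CC[[s]]$, $n\ge1$, are linearly independent over $\QQ$, then $\CC(y_1,\dots,y_n,e^{y_1},\dots,e^{y_n})$ has transcendence degree at least $n+1$ over $\CC$.
\item \emph{Systems of finite type.} Suppose a homogeneous first order system with constant coefficients has injective symbol at every nonzero complex vector. Then its distributional solutions are polynomials of bounded degree. Indeed, the maximal minors of the symbol annihilate every solution, and by the Nullstellensatz the ideal they generate contains all monomials of some degree.
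\end{enumerate}

\begin{thebibliography}{99}
\bibitem{ABT} C. Aistleitner, I. Berkes and R. Tichy, \emph{Lacunary sequences in analysis, probability and number theory}, arXiv:2301.05561.
\bibitem{Ax} J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. 93 (1971).
\bibitem{BS} \'A. Backhausz and B. Szegedy, \emph{On the almost eigenvectors of random regular graphs}, Ann. Probab. 47 (2019).
\bibitem{Be} I. Berkes, \emph{A central limit theorem for trigonometric series with small gaps}, Z. Wahrsch. Verw. Gebiete 47 (1979).
\bibitem{BDIM} D. Buraczewski, C. Dong, A. Iksanov and A. Marynych, \emph{Limit theorems for random Dirichlet series}, arXiv:2211.00145.
\bibitem{CM} F. Cellarosi and J. Marklof, \emph{Quadratic Weyl sums, automorphic functions and invariance principles}, arXiv:1501.07661.
\bibitem{CKMS} C. Chen, B. Kerr, J. Maynard and I. Shparlinski, \emph{Metric theory of Weyl sums}, arXiv:2011.09306.
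\bibitem{CH} O. Costin and M. Huang, \emph{Behavior of lacunary series at the natural boundary}, arXiv:0810.3027.
\bibitem{Er} P. Erd\H os, \emph{On trigonometric sums with gaps}, Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl. 7 (1962).
\bibitem{Fe} C. Fefferman, \emph{A note on spherical summation multipliers}, Israel J. Math. 15 (1973).
\bibitem{FS} C. Foia\c s and S. Str\u atil\u a, \emph{Ensembles de Kronecker dans la th\'eorie ergodique}, C. R. Acad. Sci. Paris 267 (1968).
\bibitem{Ge} P. G\'erard, \emph{Microlocal defect measures}, Comm. Partial Differential Equations 16 (1991).
\bibitem{HKPV} J. B. Hough, M. Krishnapur, Y. Peres and B. Vir\'ag, \emph{Zeros of Gaussian analytic functions and determinantal point processes}, Amer. Math. Soc., 2009.
\bibitem{JH} W. B. Jurkat and J. W. Van Horne, \emph{The proof of the central limit theorem for theta sums}, Duke Math. J. 48 (1981).
\bibitem{Ka} R. Kaufman, \emph{On the approximation of lacunary series by Brownian motion}, Acta Math. Acad. Sci. Hungar. 35 (1980).
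\bibitem{LMS} A. Ledoan, M. Merkli and S. Starr, \emph{A universality property of Gaussian analytic functions}, arXiv:1003.1951.
\bibitem{Ma} J. Marklof, \emph{Limit theorems for theta sums}, Duke Math. J. 97 (1999).
\bibitem{Mu} T. Murai, \emph{The central limit theorem for trigonometric series}, Nagoya Math. J. 87 (1982).
\bibitem{Pa} F. Parreau, \emph{On the Foia\c s and Stratila theorem}, arXiv:2312.07968.
\bibitem{Ra} M. Ratner, \emph{Horocycle flows, joinings and rigidity of products}, Ann. of Math. 118 (1983).
\bibitem{SZ} R. Salem and A. Zygmund, \emph{On lacunary trigonometric series}, Proc. Nat. Acad. Sci. USA 33 (1947).
\bibitem{Tao} T. Tao, \emph{Hilbert's fifth problem and related topics}, Amer. Math. Soc., 2014.
\bibitem{Ta} L. Tartar, \emph{Compensated compactness and applications to partial differential equations}, Heriot-Watt Symposium IV, Pitman, 1979.
\bibitem{TY} N. Technau and N. Yesha, \emph{On the correlations of $n^\alpha$ mod $1$}, arXiv:2006.16629.
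\end{thebibliography}
\end{document}
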